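\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theo}[propo]{Theorem}
\newtheorem{prob}[propo]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[propo]{Definition}
\newtheorem{remk}[propo]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Monotonicity of weight multiplicities]{Monotonicity of weight multiplicities in modular representations of simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{simple algebraic groups, irreducible representations, weight multiplicities, dominance order}
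\subjclass[2020]{20G05, 17B10, 17B50}

\maketitle

{\it Abstract} In characteristic $0$, the multiplicity of a dominant weight in a representation of a simple algebraic group cannot drop when the weight is lowered. We determine the order of magnitude by which this fails for restricted irreducible modules in characteristic $p$. Under the hypothesis of Premet's theorem on weight systems, we prove that $m(\mu+\al)\leq(1+C/p)\,m(\mu)$ for every root $\al$ and every weight $\mu$ with $\langle\mu,\al^\vee\rangle\geq0$. Here $C$ is an absolute constant, independent of the group, its rank and the module. The ratio $(p+1)/(p-1)$ occurs for every odd $p$, so the error term has the best possible order. We also obtain a modular form of Dynkin's theorem that weight systems are spindle-shaped.

\section{Introduction}

The weight multiplicities of the irreducible representations of a simple algebraic group $G$ in characteristic $p>0$ are not known in general. It is therefore of interest to decide which of the classical properties of these numbers persist. One of the most frequently used is monotonicity. Write $m(\mu)$ for the multiplicity of a weight $\mu$ in a $G$-module $V$. In characteristic $0$, the representation theory of $\mathfrak{sl}_2$ gives
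\begin{equation}\label{mono}
m(\mu+\al)\leq m(\mu)\quad\mbox{for every root $\al$ with }\langle\mu,\al^\vee\rangle\geq0 .
\end{equation}
Hence $m(\nu)\leq m(\mu)$ for dominant weights $\mu\preceq\nu$. In characteristic $p$, Frobenius twists violate \eqref{mono} for trivial reasons, so one has to confine attention to restricted modules.

\begin{prob}\label{pr} Let $V$ be an irreducible $G$-module with $p$-restricted highest weight. Determine to what extent the multiplicities of the dominant weights of $V$ are monotone with respect to the dominance order.\end{prob}

Let $e(G)\in\{1,2,3\}$ be the largest multiplicity of a bond in the Dynkin diagram of $G$. The main earlier result on Problem~\ref{pr} is due to Premet \cite{Pr}: if $p>e(G)$, then $V$ has the same set of weights as in characteristic $0$. In other words, $m(\nu)\neq0$ implies $m(\mu)\neq0$. Most other general results concern the largest multiplicity. The modules whose weights all have multiplicity $1$ are listed in \cite{Se,ZS}, and those whose non-zero weights have multiplicity $1$ in \cite{TZ15}. Lower bounds for the largest multiplicity in type $A_n$ are given in \cite{BOS}. We know of no earlier comparison of $m(\mu)$ with $m(\nu)$ which holds for all types and sharpens Premet's theorem.

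Our main result shows that \eqref{mono} holds with a relative error $O(1/p)$, uniformly in $G$ and $V$. No relation between $p$ and the rank is assumed.

\begin{theo}\label{main} There is an absolute constant $C$ with the following property. Let $G$ be a simply connected simple algebraic group of rank $n$ in characteristic $p>e(G)$, and let $V$ be a $p$-restricted irreducible $G$-module.
\begin{enumerate}
\item[\rm(1)] If $\al$ is a root and $\langle\mu,\al^\vee\rangle\geq0$, then $m(\mu+\al)\leq(1+C/p)\,m(\mu)$.
\item[\rm(2)] If $\mu\preceq\nu$ are dominant weights, then $m(\nu)\leq(1+C/p)^n\,m(\mu)$.
\item[\rm(3)] If $\mu\preceq\nu$ are dominant weights, then $m(\mu)\geq\min\{m(\nu),\,p/C\}$.
\end{enumerate}
\end{theo}

Part (3) is a quantitative form of Premet's theorem: monotonicity holds exactly until the multiplicities reach $p/C$. Apart from the value of $C$, neither (1) nor (3) can be improved.

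\begin{theo}\label{sharp} Let $p$ be odd, and let $G$ be of type $B_n$ or $C_n$ with $n\geq2$, or of type $F_4$. There are a $p$-restricted irreducible $G$-module, a root $\al$ and a weight $\mu$ such that $\mu$ and $\mu+\al$ are dominant, $m(\mu)=(p-1)/2$ and $m(\mu+\al)=(p+1)/2$.\end{theo}

For classical groups we have further inequalities, which are informative for small primes as well.

\begin{theo}\label{class} Let $G$ be of type $A_n$, $B_n$, $C_n$ or $D_n$ with $p>e(G)$, and let $V$ be a $p$-restricted irreducible $G$-module. Let $\al$ be a root and $\langle\mu,\al^\vee\rangle\geq0$. Then the following hold:
\begin{enumerate}
\item[\rm(1)] $m(\mu+\al)\leq m(\mu-\al);$
\item[\rm(2)] $m(\mu+\al)\leq m(\mu)$ if $\langle\mu,\al^\vee\rangle$ is odd;
\item[\rm(3)] $m(\mu+\al)\leq 2m(\mu)$ if $p$ is odd, and $m(\mu+\al)\leq 3m(\mu)$ if $p=2$.
\end{enumerate}
\end{theo}

By Theorem~\ref{sharp}, the factor $2$ is attained when $p=3$.

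Our method also applies to the principal grading. Let $2\rho^\vee$ be the sum of the positive coroots, and let $d_k$ be the sum of the $m(\mu)$ with $\langle\mu,2\rho^\vee\rangle=k$. Dynkin \cite{Dy} proved that in characteristic $0$ the weight system is spindle-shaped, that is, $d_{k+2}\leq d_k$ for $k\geq0$.

\begin{theo}\label{spin} For every irreducible root system $\Phi$ there is a constant $C_\Phi$ with the following property. If $G$ has root system $\Phi$, $p>e(G)$ and $V$ is a $p$-restricted irreducible $G$-module, then $d_{k+2}\leq(1+C_\Phi/p)\,d_k$ for all $k\geq0$. For $G={\rm SL}_3$ and every odd $p$, there is such a module with $d_2/d_0=(p+1)/(p-1)$.\end{theo}

The upper bounds use no character formula. In Section~\ref{sec:comp} we deduce from the irreducibility of $V$ over the Lie algebra that certain products of root vectors carry any subspace of one weight space to a subspace occupying at least the same proportion of another. In Section~\ref{sec:str} we apply this to the kernels of the powers of a root vector. The factor $1/p$ comes from averaging over the exponent.

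We do not determine the least value of $C$. Nor do we decide whether \eqref{mono} holds without an error term in types $D_n$, $E_n$ and $G_2$.

\medskip
{\bf Notation} Throughout, $F$ is an algebraically closed field of characteristic $p$, and $G$ is a simply connected simple algebraic group over $F$ with $p>e(G)$. Its weight lattice, root system and Weyl group are denoted by $\Omega$, $\Phi$ and $W$. We write $\al_1,\dots,\al_n$ for the simple roots, $\omega_1,\dots,\omega_n$ for the fundamental weights, and $\rho$ for the sum of the $\omega_i$. The relation $\mu\preceq\nu$ means that $\nu-\mu$ is a (possibly empty) sum of simple roots. For classical types we use the coordinates $\ep_i$ of \cite{Bo}.

The Lie algebra $\fg$ of $G$ is given an ordered Chevalley basis, with root vectors $x_\beta$. Its enveloping algebra is $U$ and its symmetric algebra is $S$. We always denote by $V$ a $p$-restricted irreducible $G$-module, by $V_\mu$ its $\mu$-weight space, and by $m(\mu)$ the dimension of $V_\mu$. If $\cA$ is a set of linear operators and $X$ is a subspace, then $\cA X$ is the sum of the subspaces $aX$ with $a\in\cA$.

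\section{Preliminaries}\label{sec:prel}

We shall use three standard results.

\begin{theo}\label{known} Let $\lambda$ be the highest weight of $V$.
\begin{enumerate}
\item[\rm(1)] {\rm(Curtis, see \cite[II.3.15]{Ja})} $V$ is an irreducible $\fg$-module.
\item[\rm(2)] {\rm(Premet \cite{Pr})} The weights of $V$ are the $W$-conjugates of the dominant weights $\mu\preceq\lambda$.
\item[\rm(3)] {\rm(Smith \cite{Sm})} Let $I$ be a set of simple roots. The sum of the $V_\mu$ with $\lambda-\mu\in\ZZ I$ is the irreducible module of highest weight $\lambda$ for the Levi subgroup defined by $I$.
\end{enumerate}
\end{theo}

In order to prove Theorems~\ref{main} and~\ref{spin} together, we consider two gradings of $\fg$ and $V$ by an abelian group $\Lambda$. Each comes with elements $\al\in\Lambda$, $e\in\fg_\al$ and $f\in\fg_{-\al}$, and with a homomorphism $\ell:\Lambda\to\ZZ$.

\begin{enumerate}
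\item[(a)] The \emph{weight grading}. Here $\Lambda=\Omega$, $\al$ is any root, $e=x_\al$, $f=x_{-\al}$ and $\ell(\mu)=\langle\mu,\al^\vee\rangle$.
\item[(b)] The \emph{principal grading}. Here $\Lambda=\ZZ$, and a vector of weight $\mu\in\Omega$ is placed in the component indexed by $\langle\mu,2\rho^\vee\rangle$. We take $\al=2$, $e=\sum x_{\al_i}$ and $f=\sum c_ix_{-\al_i}$, where $2\rho^\vee=\sum c_i\al_i^\vee$. The map $\ell$ is the identity.
\end{enumerate}

In both cases we call the elements of $\Lambda$ weights, and we keep the notation $V_\mu$ and $m(\mu)$ for $\mu\in\Lambda$. When $\mu$ is fixed, we set
$$M_i=V_{\mu+i\al},\qquad m_i=\dim M_i,\qquad \ell=\ell(\mu).$$
The following properties hold; the last is a consequence of Theorem~\ref{known}(2).
\begin{enumerate}
\item[(S1)] $[e,f]$ acts on $M_i$ as the scalar $\ell+2i$.
\item[(S2)] $m_i=m_{-\ell-i}$.
\item[(S3)] The integers $i$ with $m_i\neq0$ are consecutive.
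\end{enumerate}

\begin{defn} A \emph{monomial} is a product in $S$ of elements of the Chevalley basis. It is \emph{primitive} if it has no divisor of weight $0$ other than $1$. For a monomial $w$, let $\hat w\in U$ be the ordered product of the same factors. Let $\cP_\gamma$ be the span of the primitive monomials $w$ of weight $\gamma$, and $\hat\cP_\gamma$ the span of the corresponding elements $\hat w$.\end{defn}

Clearly $S_\gamma=\cP_\gamma S_0$, where the subscripts denote weights.

\begin{lemma}\label{const} There are integers $c\geq0$ and $k_0\geq N\geq2$, depending only on $\Phi$, the grading and $\al$, such that
\begin{enumerate}
\item[\rm(1)] for $k\geq k_0$, every monomial of weight $k\al$ has a divisor of weight $N\al;$
\item[\rm(2)] $(\ad e)^{c+1}$ and $(\ad f)^{c+1}$ annihilate $\hat\cP_\al$ and $\hat\cP_{-\al}$.
\end{enumerate}
\end{lemma}

\begin{proof} (1) By Gordan's lemma, the monomials with weight in $\ZZ_{\geq0}\,\al$ form a finitely generated monoid. Choose $r\geq2$ such that each generator has weight $j\al$ with $j\leq r$. Put $N=r!$ and $k_0=rN$. Write a monomial of weight $k\al$, $k\geq k_0$, as a product of generators. For some $j$ with $1\leq j\leq r$, at least $N/j$ of them have weight $j\al$. The product of $N/j$ of these is the required divisor.

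(2) No primitive monomial properly divides another one of the same weight. By Dickson's lemma there are only finitely many of each weight. The operators $\ad e$ and $\ad f$ are nilpotent on the $\ZZ$-form of $\fg$, so the claim follows from the Leibniz rule.\end{proof}

Part (1) of the next lemma is a linear version of the Pl\"unnecke--Ruzsa inequality \cite{Ru}. The proof adapts an argument of Petridis \cite{Pe}. Linear analogues for field extensions and algebras were obtained by Lecouvey \cite{Le}.

\begin{lemma}\label{plu} Let $E$ be a finite-dimensional vector space and $X$ a subspace of $E$. Let $\cA,\cB$ be subspaces of $\End E$ such that every element of $\cA$ commutes with every element of $\cB$.
\begin{enumerate}
\item[\rm(1)] If $X\neq0$, there is a non-zero subspace $X'\subseteq X$ such that
$$\frac{\dim\cA\cB X'}{\dim X'}\leq\frac{\dim\cA X}{\dim X}\cdot\frac{\dim\cB X}{\dim X}.$$
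\item[\rm(2)] If $\cB=\cA$, there is a subspace $X'\subseteq X$ such that
$$\dim X'-\dim\cA^2X'\geq\dim X-\dim\cA X.$$
\end{enumerate}
\end{lemma}

\begin{proof} Define $0=X_0\subset X_1\subset\cdots\subset X_r=X$ as follows. Among the subspaces $Z$ with $X_{i-1}\subsetneq Z\subseteq X$, let $X_i$ be one which minimizes
$$\dim(\cA Z/\cA X_{i-1})\big/\dim(Z/X_{i-1}),$$
and let $t_i$ be the minimum. The value of this ratio at $Z=X_{i+1}$ is a weighted mean of $t_i$ and $t_{i+1}$, so $t_i\leq t_{i+1}$. Put $a_i=\dim(X_i/X_{i-1})$ and $b_i=\dim(\cB X_i/\cB X_{i-1})$.

Let $Y$ be a subspace containing $\cB X_{i-1}$, let $b\in\cB$, and set $Z=\{v\in X_i: bv\in Y\}$. Then $b$ induces an isomorphism $X_i/Z\to(Y+bX_i)/Y$ and a surjection $\cA X_i/\cA Z\to\cA(Y+bX_i)/\cA Y$. As $X_{i-1}\subseteq Z$, the minimality of $t_i$ gives $\dim(\cA X_i/\cA Z)\leq t_i\dim(X_i/Z)$. Hence
$$\dim\big(\cA(Y+bX_i)/\cA Y\big)\leq t_i\dim\big((Y+bX_i)/Y\big).$$
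Start with $Y=\cB X_{i-1}$ and add the spaces $bX_i$ one at a time, with $b$ running over a basis of $\cB$. We obtain $\dim(\cA\cB X_i/\cA\cB X_{i-1})\leq t_ib_i$, and therefore
\begin{equation}\label{pet}
\dim\cA\cB X_j\leq\sum_{i\leq j}t_ib_i\qquad(0\leq j\leq r).
\end{equation}

(1) If $t_1=0$, take $X'=X_1$. Otherwise let $R$ be the least of the ratios $\dim\cA\cB X_j/\dim X_j$ with $j\geq1$. By \eqref{pet}, the partial sums of the sequence $t_ib_i-Ra_i$ are non-negative. The numbers $1/t_i$ are positive and non-increasing, so partial summation gives $\sum b_i\geq R\sum a_i/t_i$. By the Cauchy--Schwarz inequality,
$$\dim\cA X\cdot\dim\cB X\geq R\Big(\sum t_ia_i\Big)\Big(\sum a_i/t_i\Big)\geq R(\dim X)^2 .$$

(2) Take $X'=X_j$, where $j$ is the number of indices $i$ with $t_i\leq1$. Then $\dim\cA^2X'\leq\dim\cA X'$ by \eqref{pet}, and
$$\dim X'-\dim\cA X'=\sum_{i\leq j}(1-t_i)a_i\geq\sum_{i\leq r}(1-t_i)a_i=\dim X-\dim\cA X.$$
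This gives the result.\end{proof}

\section{A comparison theorem for weight spaces}\label{sec:comp}

In this section either grading may be used. By a \emph{filtration} of $V$ we mean an increasing chain $(V^i)_{i\in\ZZ}$ of $\Lambda$-graded subspaces such that $\fg V^i\subseteq V^{i+1}$, with $V^i=0$ for $i\ll0$ and $V^i=V$ for $i\gg0$. An example is given by $V^{-1}=0$ and $V^0=V$.

Given a filtration, put $\bar V^i=V^i/V^{i-1}$ and $\bar V=\bigoplus_i\bar V^i$. This is an $S$-module on which $\fg$ acts with degree $1$, and $\dim\bar V_\mu=m(\mu)$. For a subspace $X\subseteq V$, let $\bar X\subseteq\bar V$ be the sum of the images of the spaces $X\cap V^i$ in $\bar V^i$. Then $\dim\bar X=\dim X$, and for every monomial $w$ we have
\begin{equation}\label{gr}
w\bar X\subseteq\overline{\hat wX}.
\end{equation}

The proof of the next theorem modifies a filtration along a destabilizing submodule. This is the method of Langton \cite{La}, in the form applied by Simpson \cite{Si} to flat bundles.

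\begin{theo}\label{comp} {\rm(Comparison theorem)} Let $\mu,\gamma\in\Lambda$ with $m(\mu)\neq0$ and $m(\mu+\gamma)\neq0$.
\begin{enumerate}
\item[\rm(1)] There is a filtration of $V$ such that every subspace $X\subseteq\bar V_\mu$ satisfies
$$\frac{\dim\cP_\gamma X}{m(\mu+\gamma)}\geq\frac{\dim X}{m(\mu)}.$$
\item[\rm(2)] Every subspace $X\subseteq V_\mu$ satisfies
$$\frac{\dim\hat\cP_\gamma X}{m(\mu+\gamma)}\geq\frac{\dim X}{m(\mu)}.$$
\end{enumerate}
\end{theo}

\begin{proof} By \eqref{gr}, (2) follows from (1).

For a filtration and a weight $\nu$ of $V$, define the mean degree
$$\delta(\nu)=\frac1{m(\nu)}\sum_i i\dim\bar V^i_\nu .$$
If $V^i=V^{i+1}$, then $V^i$ is a $\fg$-submodule, so it is $0$ or $V$ by Theorem~\ref{known}(1). Thus the integers $i$ with $\bar V^i\neq0$ are consecutive, and $|\delta(\mu+\gamma)-\delta(\mu)|\leq\dim V$. This difference is a rational number with denominator dividing $m(\mu)m(\mu+\gamma)$. So we may fix a filtration for which $\delta(\mu+\gamma)-\delta(\mu)$ is maximal.

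Let $t$ be the minimum of $\dim\cP_\gamma X/\dim X$ over the non-zero subspaces $X\subseteq\bar V_\mu$. We have to show that $t\geq m(\mu+\gamma)/m(\mu)$. The function $g(X)=\dim\cP_\gamma X-t\dim X$ is non-negative and satisfies
$$g(X+X')+g(X\cap X')\leq g(X)+g(X').$$
Hence there is a unique largest subspace $X_0\subseteq\bar V_\mu$ with $g(X_0)=0$, and $X_0\neq0$.

By uniqueness, $X_0$ is stable under every linear automorphism of $\bar V$ which preserves the weight spaces and normalizes the image of $\cP_\gamma$ in $\End\bar V$. This applies to the map which acts as $\zeta^i$ on $\bar V^i$, for any $\zeta\in F^\times$. It also applies to $s-\zeta$, where $s\in S_0$ and $\zeta\in F$ is not an eigenvalue of $s$. Therefore $X_0$ is graded by degree and is stable under $S_0$. The submodule $Y=SX_0$ is then graded by degree and by weight, and
$$Y_\mu=X_0,\qquad Y_{\mu+\gamma}=\cP_\gamma X_0 .$$

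Let $\tilde V^i$ be the preimage of $Y^{i+1}$ in $V^{i+1}$. Then $V^i\subseteq\tilde V^i\subseteq V^{i+1}$, and $\fg\tilde V^i\subseteq\tilde V^{i+1}$ since $Y$ is a submodule. So $(\tilde V^i)$ is a filtration. We have
$$\dim(\tilde V^i_\nu/\tilde V^{i-1}_\nu)=\dim\bar V^i_\nu+\dim Y^{i+1}_\nu-\dim Y^i_\nu,$$
so its mean degree at $\nu$ is $\delta(\nu)-\dim Y_\nu/m(\nu)$. By maximality,
$$\dim Y_{\mu+\gamma}/m(\mu+\gamma)\geq\dim Y_\mu/m(\mu).$$
As $\dim Y_{\mu+\gamma}=t\dim Y_\mu$, this is the required bound on $t$.\end{proof}

\begin{corol}\label{prod} Let $\gamma,\gamma'\in\Lambda$, and suppose that every monomial of weight $\gamma+\gamma'$ has a divisor of weight $\gamma$. Then, for all $\mu\in\Lambda$,
$$m(\mu)\,m(\mu+\gamma+\gamma')\leq m(\mu+\gamma)\,m(\mu+\gamma').$$
\end{corol}

\begin{proof} We may assume that the left side is non-zero. Take the filtration given by Theorem~\ref{comp}(1) for $\mu$ and $\gamma+\gamma'$. Let $\cA$ and $\cB$ be the images of $S_\gamma$ and $S_{\gamma'}$ in $\End\bar V$, and let $X'\subseteq\bar V_\mu$ be as in Lemma~\ref{plu}(1), applied with $X=\bar V_\mu$. By hypothesis $\cP_{\gamma+\gamma'}X'\subseteq\cA\cB X'$. Hence
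$$\frac{m(\mu+\gamma+\gamma')}{m(\mu)}\leq\frac{\dim\cA\cB X'}{\dim X'}\leq\frac{m(\mu+\gamma)\,m(\mu+\gamma')}{m(\mu)^2},$$
as required.\end{proof}

\begin{corol}\label{step} Let $N$ and $k_0$ be as in Lemma~$\ref{const}$. If $\ell+2i\geq k_0$, then $m_i\leq m_{i-N}$.\end{corol}

\begin{proof} Apply Corollary~\ref{prod} at the weight $\mu-(\ell+i)\al$, with $\gamma=N\al$ and $\gamma+\gamma'=(\ell+2i)\al$. This gives $m_{-\ell-i}\,m_i\leq m_{N-\ell-i}\,m_{i-N}$. By (S2), this says $m_i^2\leq m_{i-N}^2$.\end{proof}

\section{Classical groups, and proof of Theorem~\ref{class}}\label{sec:class}

In this section $G$ is classical, and we use the weight grading. We first show that the constants of Lemma~\ref{const} can be chosen independently of the rank.

Every root is the sum of two elements of $\{0,\pm\ep_1,\pm\ep_2,\dots\}$, which we call its \emph{halves}. A half equal to $0$ occurs only in type $B_n$, and two equal halves occur only in type $C_n$.

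Let $w$ be a monomial in the root vectors. For each $i$, pair off as many as possible of the halves $\ep_i$ of its factors with halves $-\ep_i$. Form a graph whose vertices are the factors of $w$, counted with repetition, with one edge for each pair. We call $i$ the \emph{index} of that edge. A connected component is either a cycle, whose product has weight $0$, or a path. A path has exactly two unpaired halves, its \emph{ends}, and its weight is their sum. If $w$ has weight $\sum k_i\ep_i$, then exactly $|k_i|$ ends are equal to $\pm\ep_i$, and they all have the sign of $k_i$.

\begin{lemma}\label{walk} For classical $G$, Lemma~$\ref{const}$ holds with $N=k_0=2$ and $c=40$.\end{lemma}

\begin{proof} Let $u$ and $v$ be the halves of $\al$, with $u\neq0$.

(1) Let $w$ have weight $k\al$. We may discard the factors of weight $0$, and we may assume that $k\geq3$. If two components have weight $\al$, we are done. This is always so when $u=v$. Assume then that $u\neq v$ and that at most one component has weight $\al$.

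If $v=0$, the components have weights $0$, $\al$ and $2\al$, so one of them has weight $2\al$. If $v\neq0$, their weights lie in $\{0,u,2u,v,2v,\al\}$. Those of weight $u$ or $2u$ have total weight $ku$ or $(k-1)u$, so a product of some of them has weight $2u$. The same holds for $v$, and we obtain a divisor of weight $2\al$.

(2) Let $w$ be primitive of weight $\pm\al$. Every component is a path with a non-zero end. So there are at most two components and at most four ends.

Traverse one of the paths. If two of its edges were entered through equal halves $\ep$, the factors between these edges would have total weight $-\ep+\ep=0$, contrary to primitivity. Hence each path has at most two edges of any given index. At most two indices occur in $\al$, so at most $8$ edges carry such an index. It follows that at most $2\cdot8+4=20$ factors of $w$ have a half in $\{0,\pm u,\pm v\}$. All other factors commute with $e$ and $f$. As $(\ad e)^3=(\ad f)^3=0$ on $\fg$, the Leibniz rule shows that $(\ad e)^{41}$ and $(\ad f)^{41}$ annihilate $\hat w$.\end{proof}

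For $p=2$ we need one more observation.

\begin{lemma}\label{brack} Let $G$ be of type $A_n$ or $D_n$. Let $w$ be a primitive monomial of weight $-2\al$ with no divisor of weight $-\al$. Then $\hat w=[f,y]$ for some $y\in U$ of weight $-\al$.\end{lemma}

\begin{proof} Let $u,v$ be the halves of $-\al$. The graph of $w$ consists of two paths, one with ends $u,u$ and one with ends $v,v$. In particular $2u$ lies in the root lattice, so $G$ is of type $D_n$.

Cutting the first path at an edge with halves $\pm\ep$ gives divisors of weights $u+\ep$ and $u-\ep$. Neither weight is $0$ or $-\al$, so $\ep\notin\{\pm u,\pm v\}$. The same holds for the second path. Thus every factor of $w$ has weight $u+\ep$, $v+\ep$ or $\ep+\ep'$, with $\ep,\ep'\notin\{0,\pm u,\pm v\}$. All these factors commute with $f=x_{u+v}$. One of them is $x_{u+\ep}=\pm[f,x_{\ep-v}]$. We obtain $y$ by replacing this factor of $\hat w$ with $\pm x_{\ep-v}$.\end{proof}

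\begin{proof}[Proof of Theorem~$\ref{class}$] We use the notation $m_i$ and $\ell$ of Section~\ref{sec:prel}. Corollary~\ref{step} and Lemma~\ref{walk} give $m_1\leq m_{-1}$, which is (1).

From now on assume that $m_1\neq0$. By (S2) and (S3), $m_i\neq0$ for $-\ell-1\leq i\leq1$. If $\ell\geq3$, then Corollary~\ref{prod} with $\gamma=2\al$ and $\gamma'=\al$ gives $m_1/m_0\leq m_{-1}/m_{-2}$. So in bounding $m_1/m_0$ we may replace $\mu$ by $\mu-2\al$, which lowers $\ell$ by $4$. We may therefore assume that $\ell\in\{-1,0,1,2\}$. If $\ell=-1$ then $m_1=m_0$, and if $\ell=1$ then $m_1\leq m_{-1}=m_0$. This proves (2).

Let $\ell\in\{0,2\}$, and suppose that $p$ is odd. We bound $M_1$ by its neighbours through the common kernel of root vectors, as in the proof of \cite[Theorem 3.1]{TZ21}. By (S1), $[e,f]$ is invertible on $M_1$, so no non-zero vector of $M_1$ is killed by both $e$ and $f$. Hence $m_1\leq m_0+m_2$. By (1), applied to $\mu+\al$, we have $m_2\leq m_0$. Thus $m_1\leq2m_0$.

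Finally, let $\ell\in\{0,2\}$ and $p=2$, so that $G$ is of type $A_n$ or $D_n$. Take the filtration of Theorem~\ref{comp}(1) for the weight $\mu+\al$ and $\gamma=-2\al$. As $m_{-1}\geq m_1$, we have $\dim\cP_{-2\al}X'\geq\dim X'$ for all $X'\subseteq\bar V_{\mu+\al}$.

Let $X=M_1\cap\ker f$, so that $\dim X\geq m_1-m_0$. Let $\cA$ be the image of $S_{-\al}$ in $\End\bar V$. By Lemma~\ref{plu}(2), there is $X'\subseteq\bar X$ with
$$\dim X'-\dim\cA^2X'\geq\dim X-m_0\geq m_1-2m_0 .$$
Let $w$ be a primitive monomial of weight $-2\al$. If it has a divisor of weight $-\al$, then $wX'\subseteq\cA^2X'$. Otherwise $\hat wX\subseteq fM_0$ by Lemma~\ref{brack}, and so $wX'\subseteq\overline{fM_0}$ by \eqref{gr}. Hence
$$\dim X'\leq\dim\cP_{-2\al}X'\leq\dim\cA^2X'+m_0 .$$
The two displayed inequalities give $m_1\leq3m_0$.\end{proof}

\begin{remk} In type $A_n$, and for long roots in type $C_n$, every path in the graph of a monomial of weight $k\al$ has weight $\al$. In these cases the proof of Corollary~\ref{step} works with $N=1$, and no error term arises.\end{remk}

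\section{Weight strings, and proof of Theorem~\ref{spin}}\label{sec:str}

Either grading may again be used, and $c$, $N$, $k_0$ are as in Lemma~\ref{const}. Corollary~\ref{step} compares terms of the sequence $(m_i)$ which are $N$ places apart. We now show that the sequence cannot dip much between them.

\begin{propo}\label{dip} Let $K\geq1$, and suppose that $m_i\neq0$ for $-K\leq i\leq1$. Then
$$m_0\geq\Big(1-\frac{24(c+1)K}{p}\Big)\min\{m_{-K},m_1\}.$$
\end{propo}

\begin{proof} We may assume that $p>24(c+1)K$. Let $J$ be the set of integers $j$ with $K\leq j<p/4$. Then $|J|\geq p/4-K\geq p/8$. For integers $i,j$ with $|i|\leq j$, put
$$A_i^j=M_i\cap\ker f^{\,j+i+1},\qquad B_i^j=M_i\cap\ker e^{\,j-i+1},\qquad D_i^j=A_i^j\cap B_i^j .$$
For $-K\leq i\leq1$, define
$$\phi_1(i)=\sum_{j\in J}\dim(M_i/A_i^j),\quad \phi_2(i)=\sum_{j\in J}\dim(M_i/B_i^j),\quad \phi_3(i)=\sum_{j\in J}\dim D_i^j .$$

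We first claim that
\begin{equation}\label{quasi}
\phi_r(0)\geq\min\{\phi_r(-K),\phi_r(1)\}\qquad(r=1,2,3).
\end{equation}
The space $M_i/A_i^j$ is isomorphic to the subspace $f^{\,j+i+1}M_i$ of $M_{-j-1}$, and these subspaces decrease as $i$ grows. So $\phi_1$ is non-increasing. Similarly $\phi_2$ is non-decreasing.

To treat $\phi_3$, fix $j\in J$ and let $v\in D_i^j$. By (S1), the subspace generated by $v$ under $e$ and $f$ is spanned by the vectors $e^af^bv$, and also by the vectors $f^ae^bv$. It therefore lies in $\bigoplus_{|k|\leq j}M_k$. It follows that $D^j=\bigoplus_{|k|\leq j}D_k^j$ is stable under $e$ and $f$.

Consider a graded composition factor of $D^j$ under the action of $e$ and $f$. Let $t$ be the largest index at which it is non-zero, and let $v$ be a non-zero vector of that index. The factor has a basis $v,fv,\dots,f^{l-1}v$, where $l\leq2j+1<p$, and
$$0=ef^lv=l(\ell+2t-l+1)f^{l-1}v .$$
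So the factor occupies an interval of indices, with multiplicity one, whose midpoint $z=t-(l-1)/2$ satisfies $2z\equiv-\ell\pmod p$. Since $|2z|<p/2$, the number $z$ is the same for all factors and all $j\in J$. Thus $\phi_3$ is a sum of characteristic functions of intervals with a common midpoint. It is then a non-increasing function of $|i-z|$, and \eqref{quasi} follows.

Next we claim that, for consecutive integers $i,i'$ between $-K$ and $1$,
\begin{equation}\label{lip}
\Big|\frac{\phi_r(i)}{m_i}-\frac{\phi_r(i')}{m_{i'}}\Big|\leq c+1\qquad(r=1,2,3).
\end{equation}
Let $\gamma=(i'-i)\al$ and $y\in\hat\cP_\gamma$. By Lemma~\ref{const}(2), for $k\geq0$ we have
$$f^{k+c}y=\sum_{a=0}^{c}\binom{k+c}{a}(\ad f)^a(y)\,f^{k+c-a}.$$
So $y$ maps $\ker f^k$ into $\ker f^{k+c}$, and the same holds for $e$. Let $X$ stand for any of the letters $A,B,D$. Then $\hat\cP_\gamma X_i^j\subseteq X_{i'}^{j+c+1}$, and Theorem~\ref{comp}(2) gives
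$$\dim X_i^j/m_i\leq\dim X_{i'}^{j+c+1}/m_{i'} .$$
Sum over $j\in J$. All terms lie between $0$ and $1$, so shifting the range of summation back by $c+1$ changes the sum by at most $c+1$. Thus
$$\sum_{j\in J}\dim X_i^j/m_i\leq c+1+\sum_{j\in J}\dim X_{i'}^j/m_{i'} .$$
The same holds with $i$ and $i'$ interchanged, which proves \eqref{lip}.

Finally, $\phi_1(0)+\phi_2(0)+\phi_3(0)\geq|J|\,m_0$. So we can choose $r$ such that $\tau=\phi_r(0)/m_0$ is at least $p/24$. By \eqref{lip}, $\phi_r(i)\geq(\tau-(c+1)K)\,m_i$ for $i=-K$ and for $i=1$. Now \eqref{quasi} yields
$$\tau m_0\geq\big(\tau-(c+1)K\big)\min\{m_{-K},m_1\}.$$
Division by $\tau$ completes the proof.\end{proof}

\begin{propo}\label{large} Put $C_0=48(c+1)k_0$. If $p\geq C_0$ and $\ell\geq0$, then $m_1\leq(1+C_0/p)\,m_0$.\end{propo}

\begin{proof} We may assume that $m_1\neq0$, so that $m_i\neq0$ for $-\ell-1\leq i\leq1$. If $\ell+2<k_0$, put $K=\ell+1$; then $m_{-K}=m_1$ by (S2). Otherwise put $K=N-1$; then $K\leq\ell+1$, and $m_{-K}\geq m_1$ by Corollary~\ref{step}. In both cases $1\leq K\leq k_0$, and Proposition~\ref{dip} gives $m_0\geq(1-C_0/(2p))\,m_1$. It remains to note that $(1-x)^{-1}\leq1+2x$ for $0\leq x\leq1/2$.\end{proof}

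\begin{proof}[Proof of Theorem~$\ref{spin}$] Use the principal grading. Proposition~\ref{large} gives the inequality for $p\geq C_0$. For fixed $\Phi$, the primes $p<C_0$ account for only finitely many characters of $p$-restricted irreducible modules. For each of these, $d_{k+2}\neq0$ implies $d_k\neq0$ when $k\geq0$, by (S2) and (S3). So these primes are covered by enlarging the constant.

Now let $G={\rm SL}_3$ with $p$ odd. The component of degree $p$ of $F[x,y,z]/(x^p,y^p,z^p)$ is the irreducible module of highest weight $(p-2)\omega_1+\omega_2$; see \cite{Se,ZS}. The monomial $x^ay^bz^{a'}$ contributes to $d_{2(a-a')}$. Thus $d_0$ is the number of odd integers $b$ with $0\leq b\leq p-1$, and $d_2$ is the number of even ones. So $d_0=(p-1)/2$ and $d_2=(p+1)/2$.\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{sharp}}

From now on only the weight grading is used.

\subsection{Chains of dominant weights}

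To pass from root strings to the dominance order, we need to join two comparable dominant weights by few strings. For a weight $\eta$, let $\eta^+$ be its dominant $W$-conjugate, so that $\eta\preceq\eta^+$.

\begin{lemma}\label{chain} Let $\mu\preceq\nu$ be dominant weights. There are dominant weights $\mu=\mu_0,\mu_1,\dots,\mu_r=\nu$, with $r\leq6n$, such that each $\mu_{j+1}$ has the form $(\mu_j+k\beta)^+$ for a positive root $\beta$ and an integer $k\geq0$.\end{lemma}

\begin{proof} Let $\Sigma$ be the set of weights of the irreducible module $E$ of highest weight $\nu$ in characteristic $0$. For $\eta\in\nu+\ZZ\Phi$, write $\nu-\eta=\sum a_i(\eta)\al_i$. By a \emph{move} we mean the passage from a dominant weight $\eta\in\Sigma$ to $(\eta+k\beta)^+$, where $\beta$ is a positive root, $k\geq0$ and $\eta+k\beta\in\Sigma$. The functions $a_i$ are non-negative on $\Sigma$, and no move increases any of them. Let $I=\{i:a_i(\mu)>0\}$, and assume that $I$ is not empty. It suffices to show that at most six moves reduce $a_i$ to $0$ for some $i\in I$.

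Pick $j\in I$, and let $k\geq0$ be maximal such that $\eta=\mu+k\al_j$ lies in $\Sigma$. In the group generated by the simple reflections indexed by $I$, choose $w$ such that $\xi=w(\eta+\al_j)$ satisfies $\langle\xi,\al_i^\vee\rangle\geq0$ for all $i\in I$. We have $a_i(\xi)=0$ for $i\notin I$. If all $a_i(\xi)$ were non-negative, then $\xi$ would be dominant with $\xi\preceq\nu$. This would give $\xi\in\Sigma$, contrary to the choice of $k$. So $a_i(\xi)<0$ for some $i\in I$. The coefficient of $\al_i$ in a root is at most $6$, and hence $a_i(\eta^+)\leq a_i(w\eta)\leq5$. Our first move is from $\mu$ to $\eta^+$.

Let $\mathfrak u$ be the span of the root vectors, in characteristic $0$, for the positive roots involving $\al_i$. Every weight $\zeta$ of the subspace of $E$ killed by $\mathfrak u$ has $a_i(\zeta)=0$. So if $\zeta\in\Sigma$ and $a_i(\zeta)>0$, then $\zeta+\beta\in\Sigma$ for some positive root $\beta$ involving $\al_i$. Thus, as long as $a_i$ is positive, there is a move which lowers it. At most five further moves are needed.\end{proof}

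\subsection{Proof of Theorem~\ref{main}}

\begin{proof} Use Lemma~\ref{walk} for the classical types and Lemma~\ref{const} for the five exceptional types. Then $k_0\leq k_1$ and $C_0\leq C_1$ for all $G$ and all roots $\al$, where $k_1$ and $C_1$ are absolute constants.

(1) For $p\geq C_1$, apply Proposition~\ref{large}. For $p<C_1$ it suffices to find an absolute constant $b$ with $m(\mu+\al)\leq b\,m(\mu)$, since $b\leq1+bC_1/p$. For classical groups $b=3$ will do, by Theorem~\ref{class}. For exceptional groups only finitely many characters remain, and for each of them $m(\mu+\al)\neq0$ implies $m(\mu)\neq0$. Hence (1) holds with an absolute constant $C_2$.

(2) Let $\langle\mu,\al^\vee\rangle\geq0$. For $k\geq k_0$ we have $m_k\leq m_{k-N}$ by Corollary~\ref{step}, and $k-N\geq0$. For $0\leq k<k_0$ we apply (1) $k$ times. It follows that
$$m(\mu+k\al)\leq(1+C_2/p)^{k_1}\,m(\mu)\qquad\mbox{for all }k\geq0 .$$
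Multiplicities are $W$-invariant, so Lemma~\ref{chain} gives
$$m(\nu)\leq(1+C_2/p)^{6k_1n}\,m(\mu)$$
for dominant $\mu\preceq\nu$. Put $C=(1+C_2)^{6k_1}$. Then $(1+C_2/p)^{6k_1}\leq1+C/p$ by the binomial theorem. This proves (2), and (1) also holds with this $C$.

(3) Let $\eta$ be a weight with $m(\eta)<p/C$, and let $\beta$ be a root with $\langle\eta,\beta^\vee\rangle\geq0$. By (1), $m(\eta+\beta)<m(\eta)+1$, so $m(\eta+\beta)\leq m(\eta)$. If $m(\mu)<p/C$, we can repeat this argument along each of the strings in Lemma~\ref{chain}, and we obtain $m(\nu)\leq m(\mu)$.\end{proof}

\subsection{Groups of type $B_2$, and proof of Theorem~\ref{sharp}}

The irreducible characters in type $B_2$ have long been known. We include the short computation of the one we need.

\begin{lemma}\label{b2} Let $G$ be of type $B_2$, let $p$ be odd, and let $V$ have highest weight $(p-2)\omega_1+2\omega_2=(p-1)\ep_1+\ep_2$. Then $m(0)=(p-1)/2$ and $m(\ep_1)=(p+1)/2$.\end{lemma}

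\begin{proof} Let $\chi(x,y)$ be the Weyl character of the weight $x\ep_1+y\ep_2-\rho$. It changes sign when $x$ and $y$ are interchanged, and when one of them is negated. Set
$$\chi_1=\chi(\tfrac32,\tfrac12),\quad\chi_2=\chi(p-\tfrac32,\tfrac12),\quad\chi_3=\chi(p-\tfrac12,\tfrac32),\quad\chi_4=\chi(p+\tfrac12,\tfrac32).$$
We use Jantzen's sum formula \cite[II.8.19]{Ja}. The positive coroots take the values $x-y$, $x+y$, $2x$ and $2y$ at $(x,y)$. For the above weights, the only terms which can occur are $\chi(p-y,p-x)$ when $x+y>p$, and $\chi(kp-x,y)$ when $2x>kp$ with $k\in\{1,2\}$. Each has coefficient $1$.

For $\chi_2$ the sum is $\chi_1$ if $p>3$, while $\chi_2=\chi_1$ if $p=3$. So $\chi_2-\chi_1$ is an irreducible character or zero. For $\chi_3$ the sum is $\chi_2-\chi_1$, so $\chi_3-\chi_2+\chi_1$ is irreducible. For $\chi_4$ the sum is $\chi_3-\chi_2+\chi_1$. Hence the character of $V$ is
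$$(\chi_4-\chi_3)+(\chi_2-\chi_1).$$

By the branching rule from $\mathfrak{so}_5$ to $\mathfrak{so}_4$ \cite[\S8.1]{GW}, the Weyl character with highest weight $k\ep_1+l\ep_2$, for integers $k\geq l\geq0$, is the sum of the characters $[r,s]$ over the integers $r,s$ with $k\geq r\geq l\geq|s|$. Here $[r,s]$ is the irreducible character of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ with highest weights $r+s$ and $r-s$. The multiplicities of the weights $0$ and $\ep_1$ in $[r,s]$ are $1,0$ if $r+s$ is even, and $0,1$ if $r+s$ is odd. Now
$$\chi_4-\chi_3=\sum_{s=-1}^{1}[p-1,s],\qquad \chi_2-\chi_1=\sum_{r=1}^{p-3}[r,0].$$
Therefore $m(0)=1+(p-3)/2$ and $m(\ep_1)=2+(p-3)/2$.\end{proof}

\begin{proof}[Proof of Theorem~$\ref{sharp}$] Let $\beta_1$ (long) and $\beta_2$ (short) be the simple roots joined by the double bond. Let $\lambda$ take the values $p-2$ and $2$ on $\beta_1^\vee$ and $\beta_2^\vee$, and the value $0$ on the other simple coroots. Then $\lambda$ is $p$-restricted. Put
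$$\mu=\lambda-(p-1)\beta_1-p\beta_2,\qquad\al=\beta_1+\beta_2 .$$
The weights $\mu$ and $\mu+\al$ restrict to $0$ and $\ep_1$ on the subgroup of type $B_2$. They are non-negative on the other simple coroots, so they are dominant. Their multiplicities in the irreducible module of highest weight $\lambda$ are given by Theorem~\ref{known}(3) and Lemma~\ref{b2}.\end{proof}

We end with a consequence for the eigenvalue $1$ of semisimple elements.

\begin{corol} Let $C$ be as in Theorem~$\ref{main}$, and let the highest weight of $V$ lie in the root lattice. Suppose that some semisimple element of $G$ has a fixed space on $V$ of dimension $d<p/C$. Then all weight multiplicities of $V$ are at most $d$. In particular, if $p>C$ and the zero weight space of $V$ has dimension $1$, then every weight space of $V$ has dimension $1$.\end{corol}

\begin{proof} The element is conjugate into the maximal torus, so $m(0)\leq d$. Every dominant weight $\nu$ of $V$ satisfies $0\preceq\nu$. Hence $m(\nu)\leq m(0)$ by Theorem~\ref{main}(3).\end{proof}

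Some condition on $p$ is necessary here. For $p=3$, the module of Lemma~\ref{b2} has $m(0)=1$ and $m(\ep_1)=2$.

\end{document}
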